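\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\RR}{\mathbb R}
\newcommand{\bj}{\bar\jmath}
\newcommand{\ty}{\tilde y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}

\begin{document}

\begin{center}
{\Large\bf Partial breaking of two-dimensional $N=(p,q)$ supersymmetry:\\[.2cm]
all Goldstone models and their Green--Schwarz actions}\\[.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We classify the low-energy Goldstone actions for the partial breaking $N=(p,q)\to N=(p_0,q_0)$ of two-dimensional supersymmetry with arbitrary scalar central charges. No target-space Lorentz symmetry is assumed. Each model is determined by a solution of one quartic identity. Its bosonic energy density is given by the lowest eigenvalue of an explicit matrix, and its complete action is the static gauge of a Green--Schwarz action with $p_0+q_0$ $\kappa$-symmetries. The eigenvalue must be $(p_0+q_0)$-fold degenerate, which we prove to be automatic unless the unbroken supersymmetry is both chiral and extended. The possible patterns are listed in terms of Hurwitz--Radon numbers. A model with scalars preserves at most half of the supersymmetry, and only the superstrings in $D=3,4,6,10$ attain this bound. For the $1/4$ pattern $N=(2,2)\to N=(1,0)$ we find a four-parameter family of actions, to all orders in the fermions.
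\end{abstract}

\section{Introduction}

The long-wavelength motion of a BPS string is governed by the Goldstone fields of the symmetries which it breaks. Its world-sheet theory is therefore a model of partial breaking of global supersymmetry (PBGS). Hughes and Polchinski \cite{HP} showed that for the pattern $N=(2,2)\to N=(2,0)$ one obtains in this way the $D=4$ Green--Schwarz superstring \cite{GS}.

Ivanov, Krivonos, Lechtenfeld and Zupnik \cite{IKLZ} studied two-dimensional PBGS case by case, for up to four supercharges. Their main new example was the $1/4$ pattern $N=(2,2)\to N=(1,0)$. They defined its superfield action implicitly and reduced its bosonic part to a quartic equation, which gives the Nambu--Goto action for one value of a parameter. They left open the fermionic terms and the existence of a Green--Schwarz action with one $\kappa$-symmetry. They also left open the $3/4$ pattern, the $1/2$ pattern with two sorts of central charges, and the extension to $N=(4,4)$, $(8,8)$ and $(16,16)$.

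Other work has supplied more examples. Superparticles with $1/4$ breaking were built in \cite{DIK}. Using the component coset method \cite{BKS}, Kozyrev \cite{Koz} constructed orthogonally invariant three-dimensional models with one unbroken and arbitrarily many broken supersymmetries. In two dimensions the $1/2$ models, including $N=(4,4)\to N=(2,2)$, were recognized as $T\bar T$ deformations of free multiplets \cite{JST,FJST}, and $T\bar T$-deformed Lagrangians for any number of bosons and fermions were derived in \cite{Fr}. The brane scan \cite{AETW} classifies $\kappa$-symmetric strings, but it assumes target-space Lorentz invariance, which the $1/4$ model lacks. We know of no classification without this assumption.

Here we give one, for classical theories of Goldstone fields at leading order in derivatives. In Sect.~3 we reduce the problem to finite-dimensional algebra and construct the $\kappa$-symmetric action of every model. In Sect.~4 we determine which patterns occur and show that $1/2$ breaking forces target-space Lorentz symmetry. This rules out Goldstone models for the $3/4$ and the mixed $1/2$ options of \cite{IKLZ}. In Sect.~5 we find all models with $N=(2,2)\to N=(1,0)$, complete the action of \cite{IKLZ} and solve its quartic equation.

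Several ingredients are known. We use the deformed current algebra of \cite{HP}, the Wess--Zumino (WZ) term of \cite{GS,HM}, and the link between Fierz identities and normed multiplications \cite{Ev}. Zero modes of the supercharge anticommutator were related to $\kappa$-symmetry and to BPS fractions in, e.g., \cite{GPT,GGHT}. Pairing tangent vectors with momenta is familiar from string duality \cite{Duff}, and the ansatz of Subsect.~3.3 was suggested by the superembedding condition \cite{So}.

\section{Basics of N=(p,q), D=2 Goldstone actions}

In this Section we fix the notation and say precisely which theories are to be classified.

We contract the real supercharges with a commuting vector $s=(u,v)$ of the Euclidean space $S=U\oplus V=\RR^p\oplus\RR^q$, and write $Q(s)=u\cdot Q_++v\cdot Q_-$. The superalgebra with $n$ scalar central charges $Z_i$ is
\begin{equation}
Q(s)^2=|u|^2P_++|v|^2P_-+\gamma^i(u,v)Z_i\equiv\Gamma^A(s)P_A\,,\qquad A=(+,-,i)\,,\label{alg}
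\end{equation}
where $\gamma:U\times V\to\RR^n$ is any bilinear map. A quadratic map and its symmetric polarization are denoted by the same letter, so that $\Gamma(s,s)=\Gamma(s)$. The unbroken supercharges span $S_0=U_0\oplus V_0$, of dimension $d=p_0+q_0\geq1$. Its orthogonal complement is $S_1=U_1\oplus V_1$.

The supergroup has coordinates $X=(X^+,X^-,\phi^i)$ and odd $S$-valued $\theta$, of length dimensions $1$ and $1/2$. On a world-sheet with coordinates $\sigma^\mu=\sigma^\pm$ the forms
\begin{equation}
\Pi_\mu=\pd_\mu X-\omega_\mu\,,\qquad\omega_\mu=i\Gamma(\theta,\pd_\mu\theta)
\end{equation}
are invariant under $\delta\theta=\epsilon$, $\delta X=i\Gamma(\epsilon,\theta)$. Define the vielbein $E_\mu^\pm=\Pi_\mu^\pm$ and the covariant gradients $y_\pm$ by $\Pi^i_\mu=E_\mu^+y^i_++E_\mu^-y_-^i$. At leading order the coset method gives a covariant term and a WZ term,
\begin{equation}
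I=\int d^2\sigma\left[\cL+i\varepsilon^{\mu\nu}W(\theta,\pd_\mu\theta)\cdot\left(\pd_\nu X-\tfrac12\omega_\nu\right)\right],\qquad\cL=\det E\;F(y_+,y_-)\,,\label{act}
\end{equation}
with $\varepsilon^{+-}=1$. World-sheet Lorentz invariance requires $F$ to be boost invariant and
\begin{equation}
W_A(s)=\big(-b(v),\,a(u),\,w_i(u,v)\big)\,,\label{W}
\end{equation}
with $a,b$ quadratic and $w$ bilinear. The WZ term is supersymmetric when the invariant three-form $\Pi\cdot W(d\theta,d\theta)$ is closed, that is, when $\Gamma(s)\cdot W(s)=0$ \cite{HM}. After setting $\gamma=L+R$ and $w=L-R$, this is the quartic identity
\begin{equation}
|L(u,v)|^2-|R(u,v)|^2=|u|^2\,b(v)-a(u)\,|v|^2\,.\label{quartic}
\end{equation}
A term $B_{AB}\Pi_+^A\Pi_-^B$ in $\cL$, with $B$ constant and antisymmetric, equals the WZ term with $W_B=-\Gamma^AB_{AB}$ up to a total derivative. We use this to remove the constant and the antisymmetric bilinear term from $F$. If the scalars are not ghosts, a choice of their basis then gives
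\begin{equation}
F=y_+\cdot y_-+O(y^4)\,.\label{norm}
\end{equation}

By a {\it Goldstone model} we mean an algebra \eqref{alg} together with an action of the following kind.
\begin{itemize}
\item The fields are $n$ scalars $\phi$ and the $S_1$-valued Goldstone fermions $\psi=(\lambda,\chi)$, in the standard nonlinear realization \cite{VA,IKa}. Auxiliary fields have been eliminated.
\item The action is \eqref{act} with $X^\pm=\sigma^\pm$ and $\theta=\psi$. The function $F$ is analytic and obeys \eqref{norm}. The map $W$ is given, and \eqref{quartic} is imposed, {\it on $S_1$ only}. The forms $a,b$ are positive definite there, so the fermions are not ghosts.
\item For $\epsilon\in S_0$ the action has local Lorentz covariant supersymmetry transformations which preserve the vacuum $\pd\phi=\psi=0$ and contain no dimensionful constants. Together with the broken ones they close on shell into \eqref{alg}.
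\end{itemize}
Note that $\kappa$-symmetry is not assumed. On dimensional grounds, all supersymmetry transformations have the form
\begin{equation}
\delta\psi=G(y)\,\epsilon+O(\psi^2)\,,\qquad\delta\phi=i\,T_y(\epsilon,\psi)+O(\psi^3)\,,\qquad\epsilon\in S\,,\label{transf}
\end{equation}
with $T_y$ bilinear. The matrix $G$ is the identity on $S_1$, and $G(0)$ vanishes on $S_0$. Closure on $\phi$ at zeroth order in $\psi$ reads
\begin{equation}
T_y(s,Gs)=\gamma(u,v)-|u|^2y_+-|v|^2y_-\,.\label{clos}
\end{equation}

It is useful to combine vectors and covectors in the space $\RR^{n+2}\oplus(\RR^{n+2})^*$, with the product $\la(X;P),(X';P')\ra=X\cdot P'+X'\cdot P$. With $\cP^\mu=\pd\cL/\pd\Pi_\mu$ we define
\begin{equation}
Y_+=(\Pi_+;\cP^-)\,,\quad Y_-=(\Pi_-;-\cP^+)\,,\quad\cN=(\Gamma;W)\,,\quad M_\pm(s)=\la Y_\pm,\cN(s)\ra\,.
\end{equation}
Identity \eqref{quartic} says that $\cN(s)$ is null. When it holds, the variation of \eqref{act} under an arbitrary $\delta\theta$, accompanied by $\delta X=i\Gamma(\theta,\delta\theta)$, is
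\begin{equation}
\delta I=2i\int d^2\sigma\,\big[M_-(\delta\theta,\pd_+\theta)-M_+(\delta\theta,\pd_-\theta)\big]\,.\label{var}
\end{equation}
Indeed, $\delta\Pi_\mu=-2i\Gamma(\delta\theta,\pd_\mu\theta)$, and the WZ term varies by $2i\varepsilon^{\mu\nu}\Pi_\nu\cdot W(\delta\theta,\pd_\mu\theta)$. As in \cite{GS}, what is left after integrating by parts is the polarization of $\Gamma\cdot W$ on $(\theta,\delta\theta,\pd_+\theta,\pd_-\theta)$, which vanishes. Formula \eqref{var} is exact in the fermions.

Since $\cL$ is a density, $Y_\mu$ is a world-sheet covector, and it suffices to know it at $E=1$. With $F_\pm=\pd F/\pd y_\pm$,
\begin{align}
Y_+&=(1,0,y_+;\ -y_+\cdot F_-,\ F-y_-\cdot F_-,\ F_-)\,,\nonumber\\
Y_-&=(0,1,y_-;\ y_+\cdot F_+-F,\ y_-\cdot F_+,\ -F_+)\,.
\end{align}
For any function $F$ these vectors satisfy
\begin{equation}
\la Y_\mu,Y_\nu\ra=0\,,\qquad\la Y_\mu,dY_\nu\ra=0\,,\label{contact}
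\end{equation}
where the differential is taken with respect to $y_\pm$. If \eqref{norm} holds, then up to $O(y^3)$
\begin{equation}
M_+=-b(v)+2y_+\cdot L(u,v)-y_+^2|u|^2\,,\qquad M_-=a(u)-2y_-\cdot R(u,v)+y_-^2|v|^2\,.\label{Mexp}
\end{equation}

Finally, put $\sigma^\pm=t\pm\sigma$. The bosonic Lagrangian is then $2F$, with $\dot\phi=y_++y_-$, $\phi'=y_+-y_-$, momentum $\pi=F_++F_-$ and energy density $\cH=\pi\cdot\dot\phi-2F$. In the variables
\begin{equation}
j=\tfrac12(\pi+\phi')\,,\qquad\bj=\tfrac12(\pi-\phi')\,,\qquad h_\pm=\tfrac12\cH\pm\tfrac12(j^2-\bj^{\,2})
\end{equation}
the form $M=M_--M_+$ is, again for any $F$,
\begin{equation}
M(s)=a(u)+b(v)+h_+|u|^2+h_-|v|^2-2j\cdot L(u,v)-2\bj\cdot R(u,v)\,.\label{M}
\end{equation}
As a matrix, $M=K+\frac12\cH$, where
\begin{equation}
K(j,\bj)=\begin{pmatrix}a+\frac12(j^2-\bj^{\,2})&-(j\cdot L+\bj\cdot R)\\[2pt]-(j\cdot L+\bj\cdot R)^T&b-\frac12(j^2-\bj^{\,2})\end{pmatrix}\label{K}
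\end{equation}
does not involve the unknown function $F$.

\section{The general Goldstone action}

Consider quadratic forms $a,b$ on $U,V$ and bilinear maps $L,R:U\times V\to\RR^n$, subject to three conditions.
\begin{itemize}
\item[(A)] The forms $a,b$ are non-negative with kernels $U_0,V_0$, and \eqref{quartic} holds on all of $S$.
\item[(B)] If $p_0\geq1$, then $R(U_0,V)=0$ and $n=q-q_0$. If $q_0\geq1$, then $L(U,V_0)=0$ and $n=p-p_0$.
\item[(C)] For all small $j,\bj$ the lowest eigenvalue $\lambda_{\min}$ of $K(j,\bj)$ has multiplicity $d$.
\end{itemize}
This Section is devoted to the proof of our main statement.

\medskip\noindent{\bf Theorem 1.} {\it Goldstone models are in one-to-one correspondence with the data $(a,b,L,R)$ obeying (A), (B), (C). The central charges are given by $\gamma=L+R$, and $2F$ is the Legendre transform of}
\begin{equation}
\cH=-2\,\lambda_{\min}\big(K(j,\bj)\big)\,.\label{H}
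\end{equation}
{\it With $\theta$ ranging over all of $S$, the action \eqref{act} has exactly $d$ $\kappa$-symmetries, and the model is its static gauge. Condition (C) follows from (A) and (B) if $d=1$, and also if $p_0,q_0\geq1$.}

\medskip
We shall often use a consequence of (A) and (B). Differentiating \eqref{quartic} along $e\in U_0$ gives
\begin{equation}
L(e,v)\cdot L(u,v)=(e\cdot u)\,b(v)\,.\label{orth}
\end{equation}
So for a unit vector $e$ the map $L_e=L(e,\cdot)$ is an isometry of $(V_1,b)$ onto $\RR^n$. Likewise $R(\cdot,f)$ is an isometry of $(U_1,a)$ onto $\RR^n$ for a unit $f\in V_0$.

\subsection{From the model to the data}

Take a Goldstone model, and put $y_\pm=\pd_\pm\phi$. The part of its Lagrangian quadratic in the fermions is $i\Omega^\mu(\psi,\pd_\mu\psi)$, where $\Omega^\mu=\varepsilon^{\mu\nu}M_\nu$ is so far defined on $S_1$. Invariance under \eqref{transf} at first order in $\psi$ means that, off shell,
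\begin{equation}
2\Omega^\mu\big(\pd_\mu(Gs),s'\big)+(\pd_\mu\Omega^\mu)(Gs,s')=-(\pd_+F_++\pd_-F_-)\cdot T_y(s,s')
\end{equation}
for all $s\in S$ and $s'\in S_1$. We set $s'=Gs$ and use \eqref{clos} together with the reparametrization identity $\Pi_\nu\cdot\pd_\mu\cP^\mu=0$. The result is
\begin{equation}
\pd_\mu C^\mu=0\,,\qquad C^\mu(y)=\Omega^\mu(Gs)+\cP^\mu\cdot\Gamma(s)\,,
\end{equation}
for every field $\phi$. Therefore
$$
\frac{\pd C^+}{\pd y_+}=\frac{\pd C^-}{\pd y_-}=0\,,\qquad\frac{\pd C^+}{\pd y_-}=-\frac{\pd C^-}{\pd y_+}\,.
$$
The two sides of the last equation depend on different variables, so they are constant. Hence $C^\mu=\varepsilon^{\mu\nu}\Pi_\nu\cdot W(s)$ with a constant covector $W(s)$, quadratic in $s$. It agrees with the original $W$ on $S_1$, where $Gs=s$, and it has the form \eqref{W} by Lorentz covariance. With this extension of $W$ to $S$ we have
\begin{equation}
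M_\pm(s)=M_\pm(Gs)\,.\label{rank}
\end{equation}
Since $G$ is a projector, both $M_+$ and $M_-$ annihilate the $d$-dimensional space $(1-G)S_0$.

At $y=0$, eq.~\eqref{rank} shows that $a,b$ are non-negative with kernels $U_0,V_0$. So $K$ has exactly $d$ eigenvalues near zero, and the others are positive. As $K+\frac12\cH$ has $d$ null vectors, the small eigenvalues all equal $-\frac12\cH$. This proves (C) and \eqref{H}.

Next, take a unit vector $e\in U_0$. By Lorentz covariance the corresponding null vector is
\begin{equation}
s_e=(1-G)e=\big(e+O(y^2),\ g\,y_++O(y^3)\big)\,,\qquad g:\RR^n\to V_1\,,
\end{equation}
and the linearized transformation is $\delta\chi=-\epsilon\,g\,\pd_+\phi$, $\delta\phi=i\epsilon\,\tilde g\chi$, with some $\tilde g:V_1\to\RR^n$. Closure on $\phi$ gives $\tilde gg=1$. Closure on $\chi$ gives $g\tilde g=1$, because the linearized field equations do not constrain $\pd_+\chi$. Thus $g$ is invertible and $n=q-q_0$.

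We now expand $M_\pm(s_e,s)=0$, for arbitrary $s=(u,v)$, using \eqref{Mexp}. The lowest orders give, for all $y\in\RR^n$,
\begin{equation}
R(e,v)=0\,,\qquad b(gy,v)=y\cdot L(e,v)\,,\qquad y\cdot L(u,gy)=(e\cdot u)\,y^2\,.\label{low}
\end{equation}
The first relation and the mirror argument for $V_0$ complete the proof of (B). The second shows that $L_eg$ is symmetric, and the third, at $u=e$, then gives $L_eg=1$. For $v=gy$ we thus have $L(e,v)=y$ and $b(v)=y^2$, so the third relation is \eqref{orth} for $v\in V_1$. It extends to $V$, since $L$ and $b$ vanish on $V_0$.

It follows that the polynomial $\Gamma\cdot W$ has zero derivative along $U_0$, and similarly along $V_0$. It vanishes on $S_1$ by assumption, hence everywhere. This proves (A). Note that by (B) the extension of $W$ is fixed by $\gamma$ and $W|_{S_1}$. Conversely, the data fix $\gamma$, $W$ and, through \eqref{H}, the function $F$.

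\subsection{From the data to the Green--Schwarz action}

Let the data obey (A), (B), (C), with $p_0\geq1$ for definiteness, and define $\cH$ by \eqref{H}. An isolated eigenvalue of constant multiplicity is analytic, and so is its eigenspace $\Sigma=\ker M$. We write $\Sigma=(1-G)S_0$ with $G:S_0\to S_1$.

Second-order perturbation theory for a unit $e\in U_0$ gives $h_+=|b^{-1/2}L_e^Tj|^2+\ldots=j^2+\ldots$, so that $\cH=\frac12(\pi^2+\phi'^2)+\ldots$. The Legendre transform therefore exists, and $F=y_+\cdot y_-+O(y^3)$. We have to show that $M_+$ and $M_-$ annihilate $\Sigma$ {\it separately}.

Let $Y=Y_--Y_+$ and $0\neq s\in\Sigma$. Extending $s$ to a local section of $\Sigma$ and differentiating $M(s)=0$, we find
\begin{equation}
\la Y,\cN(s)\ra=0\,,\qquad\la dY,\cN(s)\ra=0\,.
\end{equation}
Here $Y=(-1,1,-\phi';h_+,h_-,-\pi)$, so $Y$ and its derivatives span $2n+1$ dimensions. Their orthogonal complement is three-dimensional. By \eqref{contact} it is spanned by $Y_+$, $Y_-$ and $\tau=(0,0,0;1,1,0)$. Comparing the $X^\pm$ components, we get $\cN(s)=|u|^2Y_++|v|^2Y_-+c\,\tau$. The square of this vector is $2c|s|^2$, and it vanishes by (A). Hence
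\begin{equation}
\cN(s)=|u|^2Y_++|v|^2Y_-\,,\qquad s\in\Sigma\,.\label{tangent}
\end{equation}
The derivative of \eqref{quartic} is $\la\cN(s),\cN(s,s')\ra=0$ for all $s'\in S$. With \eqref{tangent} it becomes
$$
|u|^2M_+(s,s')+|v|^2M_-(s,s')=0\,.
$$
But $M_+(s,s')=M_-(s,s')$ for $s\in\Sigma$, so both vanish, as required.

The existence of such a common kernel is a Lorentz covariant property. It therefore holds also for any boost of the function $F$. As we saw after \eqref{rank}, it implies \eqref{H}, which determines $F$. So $F$ is boost invariant and obeys \eqref{norm}.

It now follows from \eqref{var} that the action \eqref{act} is invariant, to all orders in $\theta$, under
\begin{equation}
\delta\theta=\big(1-G(y)\big)\kappa\,,\qquad\delta X=i\Gamma(\theta,\delta\theta)\,,\label{kappa}
\end{equation}
with an arbitrary odd $S_0$-valued function $\kappa(\sigma)$. This symmetry and the reparametrizations allow the algebraic gauge $\theta\in S_1$, $X^\pm=\sigma^\pm$. The gauge-fixed equations can be solved for the highest time derivatives, so there is no further gauge symmetry.

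A rigid supersymmetry with $\epsilon\in S_0$ preserves the gauge if it is accompanied by $\kappa=-\epsilon$ and by a reparametrization. It then takes the form \eqref{transf}. Gauge transformations form an ideal in the algebra of symmetries \cite{HT}. The compensated transformations thus close into \eqref{alg} up to a gauge transformation which preserves the gauge, and such a transformation vanishes on shell. We have obtained a Goldstone model with the prescribed data.

\subsection{Unbroken supercharges of both chiralities}

For $d=1$ condition (C) is empty. It remains to derive it from (A) and (B) when $p_0,q_0\geq1$.

Choose unit vectors $e\in U_0$ and $f\in V_0$, and put
\begin{equation}
s_1=(e+u',\,v')\,,\qquad s_2=(u'',\,f+v'')\,,\qquad s=t_1s_1+t_2s_2=(u,v)\,,
\end{equation}
with small $u',u''\in U_1$ and $v',v''\in V_1$. As quadratic forms in $(t_1,t_2)$, the functions $|u|^2$ and $|v|^2$ differ from $t_1^2$ and $t_2^2$ only at second order in the small vectors. Together with $t_1t_2$ they form a basis, so we may expand
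\begin{equation}
\cN(s)=|u|^2A_++|v|^2A_-+t_1t_2\,A_0\,.
\end{equation}
The $X^\pm$ components of $A_+,A_-,A_0$ are $(1,0)$, $(0,1)$, $(0,0)$. To first order, by (B),
\begin{equation}
L(u,v)=t_1^2L(e,v')+t_1t_2L(e,v'')\,,\qquad R(u,v)=t_1t_2R(u',f)+t_2^2R(u'',f)\,.\label{lin}
\end{equation}
The maps $L(e,\cdot)$ and $R(\cdot,f)$ are invertible. By the implicit function theorem we can choose $v''$ and $u'$, as functions of $v'$ and $u''$, so that the $L$ and $R$ components of $A_0$ vanish. Then $A_0=(0,0,0;c_+,c_-,0)$, and \eqref{quartic} reads
$$
|u|^4\la A_+,A_+\ra+2|u|^2|v|^2\la A_+,A_-\ra+|v|^4\la A_-,A_-\ra+2t_1t_2\big(c_+|u|^2+c_-|v|^2\big)=0\,.
$$
The five quartic forms in this equation are close to the five monomials in $t_1,t_2$, so they are independent. Hence $A_0=0$, and $A_\pm$ span a null plane.

The identity $\la\cN(s),\cN(s,\hat s)\ra=0$, for any $\hat s\in S$, now gives
$$
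\sum_{k=1,2}t_k\Big(|u|^2\la A_+,\cN(s_k,\hat s)\ra+|v|^2\la A_-,\cN(s_k,\hat s)\ra\Big)=0\,.
$$
The four cubic forms are again independent. So $s_1$ and $s_2$ lie in the kernel of the form $\la A_--A_+,\cN\ra$ on $S$. The vector $A_--A_+$ is null and has $X^\pm$ components $(-1,1)$. This form is therefore of the type \eqref{M}, with $h_+-h_-=j^2-\bj^{\,2}$. By \eqref{lin}, $j=L(e,v')$ and $\bj=R(u'',f)$ to first order, so every small $(j,\bj)$ is reached.

Thus for each pair $(e,f)$ the matrix $K(j,\bj)$ has two eigenvectors, close to $e$ and to $f$, with a common eigenvalue $\lambda(e,f)$. Let $e$ and $f$ run over orthonormal bases of $U_0$ and $V_0$. Two eigenvectors close to the same $e$ are not orthogonal, so $\lambda(e,f)$ does not depend on $f$. For the same reason it does not depend on $e$. We obtain $d$ independent eigenvectors with one small eigenvalue. This is (C), and the proof of Theorem~1 is complete.

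\section{Partial breaking N=(p,q) to N=($p_0$,$q_0$)}

\subsection{The admissible patterns}

Write $n=2^{4k+l}\times(\mbox{odd})$ with $0\leq l\leq3$, and put $\rho(n)=8k+2^l$, $\rho(0)=\infty$. The Hurwitz--Radon theorem \cite{Sh} states that a bilinear map $\ell:\RR^r\times\RR^n\to\RR^n$ with $|\ell(u,v)|=|u||v|$ exists if and only if $r\leq\rho(n)$. We call such a map normed. After exchanging the chiralities if necessary, we may assume $p_0\geq1$.

\medskip\noindent{\bf Theorem 2.} {\it A Goldstone model for $N=(p,q)\to N=(p_0,q_0)$ exists exactly in the following cases:}
\begin{align}
&q_0=0\,,\qquad p_0\leq\rho(q)\,,\qquad n=q\,;\nonumber\\
&q_0\geq1\,,\qquad p-p_0=q-q_0=n\,,\qquad p_0,q_0\leq\rho(n)\,.\label{list}
\end{align}
{\it Each of these patterns is realized by a string with the Nambu--Goto bosonic action in $D=n+2$.}

\medskip
Necessity follows from (B) and \eqref{orth}, which make $L$ a normed map on $U_0\times(V_1,b)$, and similarly for $R$. For sufficiency, take normed maps $\ell$ on $U_0\times V_1$ and $\ell'$ on $V_0\times U_1$, with $\ell'=0$ if $q_0=0$. Decomposing $u=u_0+u_1$ and $v=v_0+v_1$, set
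\begin{equation}
a=|u_1|^2\,,\qquad b=|v_1|^2\,,\qquad L=\ell(u_0,v_1)\,,\qquad R=\ell'(v_0,u_1)\,.\label{NGdata}
\end{equation}
Conditions (A) and (B) are evident. Let $h_\pm$ be the small solution of
\begin{equation}
h_+(1+h_-)=j^2\,,\qquad h_-(1+h_+)=\bj^{\,2}\,,\label{hh}
\end{equation}
which obeys $h_+-h_-=j^2-\bj^{\,2}$. Since $\ell_e\ell_{e'}^T+\ell_{e'}\ell_e^T=2\,e\cdot e'$, the form \eqref{M} annihilates the vectors
$$
\Big(e,\ \frac{\ell_e^Tj}{1+h_-}\Big)\,,\quad e\in U_0\,,\qquad\qquad\Big(\frac{\ell_f'^T\bj}{1+h_+},\ f\Big)\,,\quad f\in V_0\,.
$$
This proves (C). Eqs.~\eqref{hh} give $(1+\cH)^2=1+\pi^2+\phi'^2+(\pi\cdot\phi')^2$, which is the Nambu--Goto Hamiltonian. The corresponding Lagrangian is
\begin{equation}
F=\tfrac12\Big(1-\sqrt{(1-2y_+\cdot y_-)^2-4y_+^2y_-^2}\,\Big)\,,
\end{equation}
and Theorem 2 is proved.

The complete action has a familiar form. Introduce the metric $\eta(X,X)=-X^+X^-+\phi^2$, and split $\Gamma$ into the two $\eta$-null vectors
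\begin{equation}
\Gamma_1=\big(|u_0|^2,|v_1|^2,\ell(u_0,v_1)\big)\,,\qquad\Gamma_2=\big(|u_1|^2,|v_0|^2,\ell'(v_0,u_1)\big)\,.
\end{equation}
Absorbing the term $\frac12\det E$ of $\cL$ into the WZ term turns $W$ into $\eta(\Gamma_1-\Gamma_2,\,\cdot\,)$. With $\omega^k_\mu=i\Gamma_k(\theta,\pd_\mu\theta)$ we arrive at
\begin{equation}
I=\int d^2\sigma\left\{-\sqrt{-\det\eta(\Pi_\mu,\Pi_\nu)}+\varepsilon^{\mu\nu}\big[\eta(\omega^1_\mu-\omega^2_\mu,\pd_\nu X)-\eta(\omega^1_\mu,\omega^2_\nu)\big]\right\}.\label{GSact}
\end{equation}
This is the formula of \cite{GS} with normed maps in place of gamma matrices. It is $\kappa$-symmetric in every dimension, although its fermionic terms in general break $SO(1,n+1)$.

\subsection{Obstructions and the 1/2 breaking}

Let us compute the quartic interaction of a general model. For a unit $e\in U_0$ and $(u,v)\in S_1$,
\begin{equation}
M(e+u,v)=h_+-j^2+|L_ev-j|^2+h_-|v|^2+a(u)+h_+|u|^2-2j\cdot L(u,v)-2\bj\cdot R(u,v)\,.\label{Schur}
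\end{equation}
By (C), the minimum over $(u,v)$ is zero. To lowest order it is attained at $v=v_e\equiv L_e^{-1}j$, where $j\cdot L(u,v_e)=0$ by \eqref{orth}. Minimizing over $u$, we find up to terms of sixth order
\begin{equation}
\cH=j^2+\bj^{\,2}-2\,\bj^{\,2}|v_e|^2+2\,\big|a^{-1/2}R(\cdot,v_e)^T\bj\,\big|^2\,.\label{H4}
\end{equation}
The right-hand side must not depend on $e$.

For the chiral patterns $N=(p,q)\to N=(p,0)$ we have $U_1=0$, and this is the only obstruction:
\begin{equation}
\mbox{(C)}\quad\Longleftrightarrow\quad\mbox{the quadratic form }|L_e^{-1}j|^2\mbox{ does not depend on the unit vector }e\,.\label{obstr}
\end{equation}
Indeed, if the form is independent of $e$, so is \eqref{Schur} as a function of $L_ev$. One value of $\cH$ then makes its minimum vanish for all $e$.

We can now characterize the usual superstrings in two-dimensional terms.

\medskip\noindent{\bf Theorem 3.} {\it A Goldstone model with $n\geq1$ preserves at most half of the supersymmetry. If it preserves half, it is the static gauge of the $N=1$ or $N=2$ Green--Schwarz superstring in $D=3,4,6$ or $10$.}

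\medskip
The bound follows from \eqref{list} and $\rho(n)\leq n$. Equality requires $\rho(n)=n$, that is $n=1,2,4,8$, and one of the following two situations.

In the first, $p=p_0=q=n$ and $q_0=0$. For fixed $v\neq0$ the map $e\mapsto L(e,v)$ is a similarity onto $\RR^n$. So $L_e^{-1}j$ sweeps out the ellipsoid $b(v)=j^2$ as $e$ runs over the unit sphere. By \eqref{obstr} this ellipsoid is a sphere, and $b$ is a multiple of $|v|^2$.

In the second, $p_0=q_0=n$. For $0\neq v\in V_1$ the vectors $L(e,v)$ span $\RR^n$, so \eqref{orth} gives $L(U_1,V)=0$. Likewise $R(U,V_1)=0$. On $S_1$, identity \eqref{quartic} then forces $a$ and $b$ to be the same multiple of the Euclidean norm.

In both situations the data are \eqref{NGdata}, up to a constant which is the string tension. By Hurwitz's theorem \cite{Sh}, a normed map with $r=n$ is the multiplication of $\RR$, $\mathbb C$, $\mathbb H$ or $\mathbb O$, up to orthogonal transformations. Each non-zero $\Gamma_k$ is then the vector bilinear of a minimal spinor in $D=n+2$ \cite{Ev}, and \eqref{GSact} is the action of \cite{GS}. This proves Theorem 3.

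\medskip
Three remarks should be added.

First, we can settle the two options left aside in Sect.~5 of \cite{IKLZ}. The $3/4$ pattern $N=(2,2)\to N=(2,1)$ is not in the list \eqref{list}. The mixed $N=(2,2)\to N=(2,0)$ option has, in complex notation, $\gamma=u\,(c_1v+c_2\bar v)$ with $|c_1|\neq|c_2|$. Here $L=\gamma$, so \eqref{orth} requires the kinetic metric to be invariant under phase rotations, and $b\propto|c_1v+c_2\bar v|^2$. This is a multiple of $|v|^2$ only if $c_1c_2=0$. The mixed algebra thus satisfies (A) and (B) but has no Goldstone model.

Second, these restrictions concern theories of Goldstone fields alone. Any pattern can be obtained by discarding some supercharges of a sufficiently large model \eqref{GSact}, whose surplus fields then count as matter. There is also no conflict with the strings of \cite{ZU,BAPV}, which preserve more than half of the supersymmetry. They have twistor-like actions in tensorial superspace, not of the form assumed in Sect.~2.

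Third, uniqueness can fail below one half. For $p_0=q_0=1$ and $U_1=V_1=\RR^n$, any three-form $H$ gives a solution of (A), (B):
$$
L_i=u_0v_{1i}+H_{ikl}u_1^kv_1^l\,,\qquad R_i=v_0u_{1i}-H_{ikl}u_1^kv_1^l\,,\qquad a=|u_1|^2\,,\quad b=|v_1|^2\,.
$$
By Theorem 1 it defines a model to all orders. By \eqref{H4} its energy density differs from the Nambu--Goto one by $2|H(j,\bj)|^2+\ldots$.

\section{Partial breaking N=(2,2) to N=(1,0)}

Now $n=2$, $u=(u_0,u_1)\in\RR^2$ and $v\in\RR^2$. Define $J$ by $Jv=(v^2,-v^1)$. After an orthogonal transformation of $\phi$, the general solution of (B) and \eqref{orth} is
\begin{equation}
L=(u_0+m\,u_1J)\,b^{1/2}v\,,\qquad R=u_1\,r\,b^{1/2}v\,,\qquad a(u)=a_1u_1^2\,,\label{14data}
\end{equation}
with a real number $m$ and a real $2\times2$ matrix $r$. Identity \eqref{quartic} reduces to
\begin{equation}
a_1\,b^{-1}=1-m^2+r^Tr\,,\label{14cond}
\end{equation}
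and (C) is empty. So the $1/4$ models are labelled by the scale $a_1>0$ and by the pairs $(m,r)$ for which the right-hand side of \eqref{14cond} is positive definite. Simultaneous rotations of $v$ and $\phi$ remove one parameter, which leaves four besides the scale.

The Legendre transformation can be avoided for any pattern with unbroken $N=(1,0)$. Let $u=e+k$ with $k\in U_1$, and let $v$ be the small solution of
\begin{equation}
\gamma(u,v)=|u|^2y_++|v|^2y_-\,.\label{veq}
\end{equation}
Since $\gamma(u,\cdot)$ is invertible for small $k$, this amounts to one quadratic equation for $|v|^2$. Define
\begin{equation}
\cF(y,k)=\frac{a(u)+y_-\cdot w(u,v)}{|u|^2}\,.\label{aux}
\end{equation}
Eq.~\eqref{veq} says that $\Gamma(s)=|u|^2\Pi_++|v|^2\Pi_-$, and therefore $M_-(s)=|u|^2(\cF-F)$. By \eqref{tangent}, the null vector of $M_-$ is one of these vectors $s$, and $M_-(s)$ vanishes there to second order. So {\it $F$ is the value of $\cF$ at its critical point in $k$}. This point is unique near $k=0$, because $a$ is positive on $U_1$. We may thus replace $F$ by $\cF$ in \eqref{act} and treat $k$ as an auxiliary field. This gives every action of the family \eqref{14data} in closed form.

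Let us specialize to the algebra of Sect.~6 of \cite{IKLZ}. There the broken supercharge $Q_+^2$ anticommutes with both $Q_-$, so $\gamma$ does not depend on $u_1$. This means $r=-mJ$, and \eqref{14cond} gives $b=a_1$. Setting $a_1=1$, we have
\begin{equation}
\Gamma=\big(u_0^2+u_1^2,\ |v|^2,\ u_0v\big)\,,\qquad W=\big(-|v|^2,\ u_1^2,\ (u_0+2m\,u_1J)v\big)\,.\label{14GW}
\end{equation}
Introduce
\begin{equation}
\ty=y_+\cdot y_-\,,\qquad z=y_-\cdot Jy_+\,,\qquad c=1+k^2\,,\qquad\Lambda=\frac{1+\sqrt{1-4c\ty-4c^2z^2}}{2c}\,.
\end{equation}
Eq.~\eqref{veq} becomes $v=c\,y_++|v|^2y_-$. Using $y_+^2y_-^2=\ty^2+z^2$, one finds $y_-\cdot v=1-c\Lambda$ and $y_-\cdot Jv=cz$, so that
\begin{equation}
\cF=1-\Lambda+2m\,kz\,.\label{14F}
\end{equation}
The action \eqref{act} with \eqref{14GW} and \eqref{14F} is the Green--Schwarz action with one $\kappa$-symmetry asked for in \cite{IKLZ}. With $k$ at its critical value, this symmetry is $\delta\theta=\kappa\,(1,k,v)$.

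In the static gauge,
$$
E_\mu^+=\delta_\mu^+-i\lambda\pd_\mu\lambda\,,\qquad E_\mu^-=\delta_\mu^--i\chi\cdot\pd_\mu\chi\,,\qquad y_\pm=(E^{-1})_\pm^\mu\pd_\mu\phi\,.
$$
The $m$-independent part of the WZ term equals $1-\det E$. The complete component action is therefore
\begin{equation}
I=\int d^2\sigma\Big[1-\det E\,\big(\Lambda-2m\,kz\big)+2im\,\lambda\,\big(\pd_-\phi\cdot J\pd_+\chi-\pd_+\phi\cdot J\pd_-\chi\big)\Big]\,.\label{14act}
\end{equation}
After $k$ is eliminated, the unbroken supersymmetry acts on coordinates and fields by
\begin{equation}
\delta\sigma^+=i\epsilon k\lambda\,,\quad\delta\sigma^-=i\epsilon\,v\cdot\chi\,,\quad\delta\phi=i\epsilon\chi\,,\quad\delta\lambda=-\epsilon k\,,\quad\delta\chi=-\epsilon v\,.
\end{equation}

Comparison with \cite{IKLZ} provides an independent check. The bosonic Lagrangians found there are proportional to $\mathsf a^2+\alpha\mathsf a+\mathsf y$, with a free parameter $\alpha$. Here $\mathsf y=\mathsf k^2+\ty$, the field $\mathsf k$ is auxiliary, and $\mathsf a$ is the small root of
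\begin{equation}
\big((1+\mathsf a)^2+\mathsf y\big)\big(\mathsf a^2+\mathsf a+\mathsf y\big)+z(z+\mathsf k)=0\,.\label{their}
\end{equation}
This equation is solved by a locally invertible change of the auxiliary field,
\begin{equation}
\mathsf k=k\Lambda-z\,,\qquad\mathsf a=\Lambda-1+kz\,.
\end{equation}
Indeed, $c(\Lambda^2+z^2)+\ty=\Lambda$. So the two factors in \eqref{their} equal $\Lambda$ and $-kz$, while $z(z+\mathsf k)=kz\Lambda$. The same relations give
\begin{equation}
\mathsf a^2+\alpha\mathsf a+\mathsf y=(1-\alpha)\,\cF\,,\qquad2m=\frac{2-\alpha}{\alpha-1}\,.
\end{equation}
The value $\alpha=1$ has no kinetic term and is excluded. Eliminating $k$ from \eqref{14F}, we get
\begin{equation}
F=\ty+\ty^2+(1-m^2)z^2+2\ty^3+2\ty z^2+5\ty^4+(6+m^2)\ty^2z^2+(1+m^2-m^4)z^4+\ldots\,.
\end{equation}
At $m=-\frac12$, which is $\alpha=\infty$, this reproduces the coefficients $\frac34$, $\frac{25}4$ and $\frac{19}{16}$ of the series given in \cite{IKLZ}.

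Two consequences are worth noting. First, the bosonic Lagrangians of \cite{IKLZ} exhaust the possibilities for their algebra, and by Theorem 1 each has exactly one completion to a Goldstone model, namely \eqref{14act} (for a given orientation of $\phi$, which fixes the sign of $m$). Second, the Nambu--Goto value $\alpha=2$ is $m=0$, where the action is \eqref{GSact} with $\Gamma_2=(u_1^2,0,0)$. This model is thus the $N=2$, $D=4$ Green--Schwarz action with the second spinor restricted to one fixed real direction.

\section{Conclusions}

We have shown that every leading-order Goldstone model of two-dimensional PBGS is a gauge-fixed $\kappa$-symmetric string, and that it is determined by a solution of the quartic identity \eqref{quartic}. The Table lists all patterns of partial breaking, up to exchange of the chiralities, for $N=(2,2)$ and for the extensions proposed in \cite{IKLZ}. Its last column gives all the models which preserve one half.

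\begin{center}
\begin{tabular}{||c|c|c|c||}
\hline\hline
Full & Unbroken, chiral & Unbroken, non-chiral & Superstrings with $1/2$ breaking\\
\hline\hline
$(2,2)$ & $(p_0,0)$, $p_0\leq2$ & $(1,1)$ & $N=1$, $D=4$;\ \ $N=2$, $D=3$\\ \hline
$(4,4)$ & $(p_0,0)$, $p_0\leq4$ & $(1,1)$, $(2,2)$ & $N=1$, $D=6$;\ \ $N=2$, $D=4$\\ \hline
$(8,8)$ & $(p_0,0)$, $p_0\leq8$ & $(1,1)$, $(2,2)$, $(4,4)$ & $N=1$, $D=10$;\ \ $N=2$, $D=6$\\ \hline
$(16,16)$ & $(p_0,0)$, $p_0\leq9$ & $(1,1)$, $(2,2)$, $(4,4)$, $(8,8)$ & $N=2$, $D=10$\\
\hline\hline
\end{tabular}
\end{center}

Some questions remain. Our actions are written in components, and the algebra closes on shell. We have not constructed off-shell superfield forms, nor the field redefinition relating the fermions of \eqref{14act} to the superfields of \cite{IKLZ}. We also have no explicit parametrization of all solutions of \eqref{quartic} for large $n$. For $q_0=0$ and $2\leq p_0<p$, condition (C) is an exact criterion, but we have not reduced it to a form as simple as \eqref{obstr}. Finally, it would be interesting to include chiral bosons, and to learn which of the models without a Nambu--Goto bosonic part describe actual BPS strings.

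\begin{thebibliography}{99}
\bibitem{HP} J. Hughes, J. Polchinski, Nucl. Phys. B278 (1986) 147.
\bibitem{GS} M.B. Green, J.H. Schwarz, Phys. Lett. B136 (1984) 367.
\bibitem{IKLZ} E. Ivanov, S. Krivonos, O. Lechtenfeld, B. Zupnik, {\it Partial spontaneous breaking of two-dimensional supersymmetry}, hep-th/0012199.
\bibitem{DIK} F. Delduc, E. Ivanov, S. Krivonos, {\it 1/4 partial breaking of global supersymmetry and new superparticle actions}, hep-th/9912222.
\bibitem{BKS} S. Bellucci, S. Krivonos, A. Sutulin, {\it Supersymmetric component actions via coset approach}, arXiv:1306.1115.
\bibitem{Koz} N. Kozyrev, {\it Partial breaking of arbitrary amount of $d=3$ supersymmetry}, arXiv:1911.08997.
\bibitem{JST} H. Jiang, A. Sfondrini, G. Tartaglino-Mazzucchelli, {\it $T\bar T$ deformations with $N=(0,2)$ supersymmetry}, arXiv:1904.04760.
\bibitem{FJST} C. Ferko, H. Jiang, S. Sethi, G. Tartaglino-Mazzucchelli, {\it Non-linear supersymmetry and $T\bar T$-like flows}, arXiv:1910.01599.
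\bibitem{Fr} S. Frolov, {\it $T\bar T$ deformation and the light-cone gauge}, arXiv:1905.07946.
\bibitem{AETW} A. Ach\'ucarro, J.M. Evans, P.K. Townsend, D.L. Wiltshire, Phys. Lett. B198 (1987) 441.
\bibitem{HM} M. Henneaux, L. Mezincescu, Phys. Lett. B152 (1985) 340.
\bibitem{Ev} J.M. Evans, Nucl. Phys. B298 (1988) 92.
\bibitem{GPT} J. Gutowski, G. Papadopoulos, P.K. Townsend, {\it Supersymmetry and generalized calibrations}, hep-th/9905156.
\bibitem{GGHT} J.P. Gauntlett, G.W. Gibbons, C.M. Hull, P.K. Townsend, {\it BPS states of $D=4$ $N=1$ supersymmetry}, hep-th/0001024.
\bibitem{Duff} M.J. Duff, Nucl. Phys. B335 (1990) 610.
\bibitem{So} D. Sorokin, {\it Superbranes and superembeddings}, hep-th/9906142.
\bibitem{VA} D.V. Volkov, V.P. Akulov, Phys. Lett. B46 (1973) 109.
\bibitem{IKa} E.A. Ivanov, A.A. Kapustnikov, J. Phys. A11 (1978) 2375.
\bibitem{HT} M. Henneaux, C. Teitelboim, {\it Quantization of Gauge Systems}, Princeton University Press, 1992, Ch.~3.
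\bibitem{Sh} D.B. Shapiro, {\it Compositions of Quadratic Forms}, de Gruyter, 2000.
\bibitem{ZU} A.A. Zheltukhin, D.V. Uvarov, {\it An inverse Penrose limit and supersymmetry enhancement in the presence of tensor central charges}, hep-th/0206214.
\bibitem{BAPV} I.A. Bandos, J.A. de Azc\'arraga, M. Pic\'on, O. Varela, {\it Supersymmetric string model with 30 $\kappa$-symmetries in an extended $D=11$ superspace and 30/32 BPS states}, hep-th/0307106.
\end{thebibliography}

\end{document}
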